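\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{coro}{Corollary}

\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand\la{\lambda}
\newcommand\al{\alpha}
\newcommand\om{\omega}
\newcommand\ep{\epsilon}
\newcommand\ka{\kappa}
\newcommand\ze{\zeta}
\newcommand\Z{\mathbb{Z}}

\title{The inverse Pieri formula\\ for Macdonald--Koornwinder polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We invert explicitly the Pieri formula for Koornwinder polynomials, for every partition and all six parameters. This expands every Macdonald polynomial of type $C$, with distinct parameters, in products of one-row polynomials. For equal parameters we show that a Pieri coefficient is fully factorized whenever the corresponding symplectic multiplicity is one, which proves a conjecture of Lassalle.
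\end{abstract}

\section{Introduction}

Macdonald polynomials are orthogonal Laurent polynomials which deform the Weyl characters of a root system~\cite{M2}. For the root system $C_n$ they depend on a base $q$ and on two parameters $t,T$, attached to the short and to the long roots. Like those of types $B$ and $D$, they are specializations of Koornwinder's six-parameter family~\cite{K}.

A Pieri formula decomposes the product of an arbitrary polynomial by a one-row polynomial. An inverse Pieri formula writes a polynomial with $m$ rows as a combination of such products, in which the first factor has at most $m-1$ rows. By iteration it yields an analogue of the Jacobi--Trudi expansion. In type $A$ the inversion is due to Jing and J\'ozefiak~\cite{JJ} for two rows, and to Lassalle and Schlosser~\cite{LS} in general.

For $C_n$, Lassalle~\cite{L2} decomposed the product of two one-row polynomials and inverted the result, thus obtaining all two-row polynomials. He assumed $T=t$ and left the case of distinct parameters open. His Pieri coefficients are fully factorized. He observed that this fails for a general dominant weight, and conjectured that it holds for the multiples of the second fundamental weight.

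Several related results have been obtained since. Masuda~\cite{Ma} found a Pieri formula of row type for Koornwinder polynomials, and Yamaguchi~\cite{Y} expressed their structure constants by alcove walks. Van Diejen and Emsiz~\cite{DE} gave a branching formula. Hoshino, Noumi and Shiraishi~\cite{HNS} computed the one-row polynomials for all parameters, and the one-column polynomials are treated in~\cite{HS}. As far as we know, the Pieri formula has not been inverted for three rows, nor for two rows with $T\ne t$, and the conjecture has remained open.

In this paper we invert the Pieri formula for any number of rows and for all six parameters (Theorem~3). For $m$ rows the coefficients are finite sums of explicit products, with a number of summation indices which is linear in $m$ and independent of $n$.

We also prove Lassalle's conjecture in a stronger form (Theorem~4). For $T=t$, a Pieri coefficient vanishes exactly when the corresponding multiplicity for $\mathrm{Sp}(2n)$ vanishes, and it is an explicit product whenever this multiplicity is one. This covers the multiples of all fundamental weights. It is a type $C$ counterpart, for the Pieri rule, of Stanley's multiplicity one conjecture~\cite{St,MW}.

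Both results come from an explicit branching formula for the formal eigenfunctions of the Koornwinder operator (Theorem~1), which we get by continuing the formula of~\cite{DE} in the partition. The passage from these eigenfunctions to the polynomials by a constant term, with $t$ replaced by $q/t$, is an idea of~\cite{NS,HNS}.

Sections 2 and 3 collect known facts. Theorem 1 is stated in Section 4. The Pieri formula is derived from it in Section 5 and inverted in Section 6. The factorization theorem is stated in Section 7 and proved in Section 8. The proof of Theorem 1 is postponed to Section 9.

\section{Koornwinder polynomials}

Let $q,t,a_1,\dots,a_4$ be independent indeterminates, and put
\[a=a_1,\qquad \tau=q/t,\qquad \al=\al_1=(a_1a_2a_3a_4/q)^{1/2},\qquad \al_l=aa_l/\al\quad(l=2,3,4).\]
The ground field contains $\al$, $q^{1/2}$ and $t^{1/2}$. For $k\in\Z$ we write $(u)_k=(u;q)_\infty/(uq^k;q)_\infty$, and $(u,v,\dots)_k=(u)_k(v)_k\cdots$. An expression such as $x/ty$ means $x/(ty)$. For an integer vector $\theta$ we put $|\theta|=\sum\theta_i$ and $\|\theta\|=\sum|\theta_i|$. A bar over a vector deletes its last component. Operations such as $zq^\theta$ and $1/z$ are componentwise.

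Let $\Gamma_i$ be the shift $x_i\mapsto qx_i$, let $e(z)=\sum_i(z_i+1/z_i)$, and
\[v(x,y)=\frac{(1-txy)(1-tx/y)}{t(1-xy)(1-x/y)}.\]
The Koornwinder operator in $n$ variables is
\begin{gather*}
D=e(\al,\al t,\dots,\al t^{n-1})+\sum_{i=1}^n\sum_{\sigma=\pm1}A_{i,\sigma}\,(\Gamma_i^\sigma-1),\\
A_{i,\sigma}=\frac{\prod_{l=1}^4(1-a_lx_i^\sigma)}{\al(1-x_i^{2\sigma})(1-qx_i^{2\sigma})}\prod_{j\ne i}v(x_i^\sigma,x_j).
\end{gather*}
For $\mu\in\Z^m$ we set
\[z(\mu)=(\al t^{n-i}q^{\mu_i})_{1\le i\le m}.\]
The Koornwinder polynomials $P_\la$, indexed by partitions $\la=(\la_1,\dots,\la_n)$, form a basis of the Laurent polynomials invariant under signed permutations. They are monic, triangular for the dominance order, and $DP_\la=e(z(\la))P_\la$~\cite{K}. The part of highest degree of $P_\la$ is the Macdonald polynomial of type $A$~\cite{D1}. As in~\cite{L2} we put $Q_\la=b_\la P_\la$, with $b_\la$ the usual type $A$ factor~\cite[VI.6]{M1}. In particular $b_{(r)}=(t)_r/(q)_r$.

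The one-row polynomials $g_r$ are defined by
\[\Pi(u)=\prod_{i=1}^n\frac{(tux_i,tu/x_i)_\infty}{(ux_i,u/x_i)_\infty}=\sum_{r\ge0}g_ru^r .\]
Taking parts of highest degree and using the triangularity of the type $A$ Pieri rule, we get the following fact, for a partition $\la=(\la_1,\dots,\la_m)$ with at most $n$ nonzero parts.
\begin{equation}\label{tri}
\parbox{0.85\textwidth}{If $\nu_i+\dots+\nu_m\le\la_i+\dots+\la_m$ for all $i$, the coefficient of $Q_\la$ in $g_{\nu_1}\cdots g_{\nu_m}$ is $\delta_{\nu\la}$.}
\end{equation}

Macdonald polynomials of type $C_n$ correspond to
\begin{equation}\label{typeC}
(a_1,a_2,a_3,a_4)=(T^{1/2},-T^{1/2},(qT)^{1/2},-(qT)^{1/2}),\qquad\al=T.
\end{equation}
If moreover $T=t$, we have $g_r=Q_{(r)}$~\cite[(5.2)]{L2}.

We need three changes of parameters. We indicate them by a superscript, which acts on a function and not on its arguments:
\begin{align*}
\circ&:\ q\leftrightarrow t,& \al^\circ&=\tau^{1/2}\al,\\
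\flat&:\ a_l\mapsto(qt)^{1/2}/a_l,& \al^\flat&=t/\al,\\
\sharp&:\ t\mapsto\tau,\quad a_l\mapsto\tau^{1/2}a_l,& \al^\sharp&=\tau\al.
\end{align*}

\section{The Pieri formula for a column}

Polynomials in the auxiliary variables $y=(y_1,\dots,y_m)$ will be indexed by \emph{increasing} sequences $0\le\ka_1\le\dots\le\ka_m$. The spectral point of $\ka$ is $z=(\al t^{i-1}q^{\ka_i})_{1\le i\le m}$. Define
\[\om(x)=\frac{\prod_{l=1}^4(1-\al_lx)}{a(1-x^2)(1-qx^2)},\qquad
p_+(x)=\frac{(1-tx)(1-qtx)}{t(1-x)(1-qx)},\qquad
p_-(x)=\frac{(1-tx)(1-qx/t)}{(1-x)(1-qx)},\]
and for two finite families $J,K$,
\[V_\pm(J,K)=\prod_{x\in J}\Big(\om(x)\prod_{\ze\in K}v(x,\ze)\Big)\prod_{\{x,x'\}\subset J}p_\pm(xx').\]
Given a family $K=(\ze_i)$ and signs $\sigma_i\in\{0,\pm1\}$, let $K^\sigma=(\ze_i^{\sigma_i}:\sigma_i\ne0)$ and $K_\sigma=(\ze_i:\sigma_i=0)$. We put
\begin{gather*}
U(w;K)=\sum_{\sigma\in\{0,\pm1\}^{|K|}}w^{\|\sigma\|}\,V_-(K^\sigma,K_\sigma)\prod_{r=0}^{|K_\sigma|-1}(1-at^rw)(1-w/at^r),\\
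\pi_\ep(z)=\prod_{i}\frac{(\al_1z_i,\al_2z_i,\al_3z_i,\al_4z_i)_{\ep_i}}{(at^{i-1})^{\ep_i}\,(z_i^2)_{2\ep_i}}
\prod_{i<j}\frac{(tz_iz_j)_{\ep_i+\ep_j}\,(tz_j/z_i)_{\ep_j-\ep_i}}{(z_iz_j)_{\ep_i+\ep_j}\,(z_j/z_i)_{\ep_j-\ep_i}},
\end{gather*}
and for $\ep\in\{0,\pm1\}^m$,
\begin{equation}\label{E}
E_\ep(w;z)=(-w)^{\|\ep\|}\,\frac{V_+(z^\ep,z_\ep)}{\pi_\ep(z)}\,U(w;z_\ep).
\end{equation}
At the spectral point of $\ka$, $\pi_\ep(z)$ is the value of $P_{\ka+\ep}/P_\ka$ at $(a,at,\dots,at^{m-1})$.

Van Diejen's Pieri formula~\cite{D2,Sa}, in the form given by~\cite[(2.3), (2.4), (4.3)]{DE}, reads
\begin{equation}\label{col}
\prod_{i=1}^m(1-wy_i)(1-w/y_i)\,P_\ka(y)=\sum_\ep E_\ep(w;z)\,P_{\ka+\ep}(y),
\end{equation}
summed over the $\ep$ such that $\ka+\ep$ is increasing and nonnegative.

The branching formula~\cite[Theorem 1]{DE} follows from it by Mimachi's duality~\cite{Mi}. Let $M=\ka_m$. For a sequence $\nu$ and $1\le j\le M$, let $\nu^*_j$ be the number of its terms which are smaller than $j$. Then
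\begin{equation}\label{br}
y_m^M\,P_\ka(y)=\sum_\nu(-1)^{\|\ep\|}E^\circ_\ep(y_m;\ze)\,P_\nu(\bar y),\qquad
\ep=\ka^*-\nu^*,\quad \ze_j=\tau^{1/2}\al\, q^{j-1}t^{\nu^*_j}.
\end{equation}
Here $0\le\nu_1\le\dots\le\nu_{m-1}\le M$ is subject to $\ep\in\{0,\pm1\}^M$.

\section{Formal eigenfunctions}

Let $\mathcal R$ be the ring of power series in $y_1,y_2/y_1,\dots,y_m/y_{m-1}$. Its monomials $y^\beta$ are those with $\beta_i+\dots+\beta_m\ge0$ for all $i$, and they define a partial order on $\Z^m$. Take the operator $D$ in the variables $y$, expand its coefficients in $\mathcal R$, and replace each $\Gamma_i$ by $(\al t^{i-1}/z_i)\Gamma_i$. The resulting operator $D_z$ acts on $\mathcal L=\bigcup_\beta y^\beta\mathcal R$, and
\begin{equation}\label{Dz}
y^{-\beta}D_z\,y^{\beta}=D_{zq^{-\beta}},\qquad D_z(y^\beta)=e(zq^{-\beta})\,y^\beta+\text{higher terms}.
\end{equation}
Call $z$ \emph{nonresonant} if $e(zq^\beta)\ne e(z)$ for all $\beta\ne0$. There is then a unique $f_m(y;z)\in\mathcal R$, with constant term $1$, such that $D_zf_m=e(z)f_m$. Its coefficients are rational in $z$ and in the parameters, and regular at nonresonant points. At the spectral point of $\ka$ we have $f_m=y^\ka P_\ka(y)$.

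Our basic object is a series in $w$, symmetric in $\eta=(\eta_1,\dots,\eta_{2m-1})$. Writing $L=a/(\al t^{m-1}\eta_1\cdots\eta_{2m-1})$, it is
\begin{multline}\label{S}
S(w;\eta)=\sum_{j\in\mathbb N^{2m-1}}(Lq^{-|j|}w)^{|j|}\,\frac{(aw,\,q^{1+|j|}w/L)_\infty}{(qw/a,\,Lq^{-|j|}w)_\infty}\\
\times\prod_b(\al\eta_b,q\eta_b/\al_2,q\eta_b/\al_3,q\eta_b/\al_4)_{j_b}\,
\frac{\prod_{b<c}(t\eta_b\eta_c,\,q\eta_b\eta_c)_{j_b+j_c}}{\prod_{b,c}(q^{-j_c}\eta_b/\eta_c,\,q\eta_b\eta_c)_{j_b}}.
\end{multline}
The quotient of infinite products expands by the $q$-binomial theorem. Hence each coefficient of $S$ is a finite sum of products, and the constant term is $1$.

Given $z=(z_1,\dots,z_m)$ and $\theta\in\Z^{m-1}$, let $k_i=|\theta_i|$. Let $s_i=z_i$ if $\theta_i\ge0$, and $s_i=1/z_i$ otherwise. With $h_k(x)=(qx/\al,\al_2x,\al_3x,\al_4x)_k/(qx^2)_{2k}$, and indices $i,r$ running from $1$ to $m-1$, we define the two products
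\begin{align*}
W_\theta(z)={}&q^{\binom{|k|}2}\Big(\frac{q\al t^{m-1}}{az_m}\Big)^{|k|}
\prod_ih_{k_i}(s_i)\frac{(qs_iz_m/t)_{k_i}}{(qs_i/z_m)_{k_i}}
\prod_{r<i}\frac{(qs_is_r/t)_{k_i+k_r}}{(qs_is_r)_{k_i+k_r}}
\prod_{i,r}\frac{(q^{1-k_r}s_i/ts_r)_{k_i}}{(qs_i/s_r)_{k_i}},\\
\gamma_\theta(z)={}&\prod_i\Big(-\frac{\al t^i}{az_m}\Big)^{\theta_i}h_{\theta_i}(z_i)\frac{(qz_iz_m/t)_{\theta_i}}{(tz_i/z_m)_{\theta_i}}
\prod_{r<i}\frac{(qz_iz_r/t)_{\theta_i+\theta_r}\,(qz_i/tz_r)_{\theta_i-\theta_r}}{(qz_iz_r)_{\theta_i+\theta_r}\,(qz_i/z_r)_{\theta_i-\theta_r}}.
\end{align*}
Finally we set
\begin{equation}\label{B}
B_\theta(w;z)=w^{\|\theta\|}\,\frac{W_\theta(z)}{\gamma_\theta(z)}\,
S\big(w;\,1/z_m,\ 1/s_1,\,q^{k_1}s_1,\ \dots,\ 1/s_{m-1},\,q^{k_{m-1}}s_{m-1}\big).
\end{equation}

The next result is proved in Section 9. By iteration from $f_0=1$, it determines $f_m$ explicitly.

\begin{theo}
We have
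\begin{align}
f_m(y;z)&=\sum_{\theta\in\Z^{m-1}}B_\theta(y_m;z)\,\bar y^{-\theta}f_{m-1}(\bar y;\bar zq^\theta),\label{fbr}\\
\prod_{i=1}^m(1-wy_i)(1-w/y_i)\,f_m(y;z)&=\sum_{\ep\in\{0,\pm1\}^m}E_\ep(w;z)\,y^{-\ep}f_m(y;zq^\ep).\label{fcol}
\end{align}
The coefficients of $B_\theta$ are regular at $z$ if $z$ and all points of $\bar zq^{\Z^{m-1}}$ are nonresonant. Those of $E_\ep$ are regular at $z$ if all points of $zq^{\Z^m}$ are nonresonant.
\end{theo}

\noindent\textit{Remark:} We shall evaluate these functions at $z(\mu)^{\pm1}$, with $\mu\in\Z^m$ and either $m\le n$, or $m=n+1$ and $\mu_{n+1}=0$. These points are nonresonant, and no denominator of $S$ or $U$ vanishes there. This remains true under~\eqref{typeC}, even for $T=t$. In that case the quantities $z_i(\mu)^{\pm1}$ with $i\le n$ carry distinct nonzero powers of $t$, and $z_{n+1}(\mu)=1$. The products $W_\theta/\gamma_\theta$ and $V_+/\pi_\ep$ are regular there too, being the lowest coefficients of $B_\theta$ and $\pm E_\ep$. They are to be reduced to lowest terms before substitution. Consequently Theorems 2 and 3 below hold for type $C$ by mere specialization.

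\section{A Pieri formula}

From now on $u_i=\tau^{1/2}y_i$, $\Pi_m=\Pi(u_1)\cdots\Pi(u_m)$, and $e_m=e(z(0^m))$. We shall use the kernel identity of Komori, Noumi and Shiraishi~\cite[Section 4]{KNS}, which holds for all $m,n$:
\begin{equation}\label{kns}
(D-e_n)\,\Pi_m=(D^\flat_{1/z(0^m)}-e_m)\,\Pi_m .
\end{equation}
Here $D$ acts on $x$ and $D^\flat$ on $y$. The kernel of~\cite{KNS} has an extra factor, which each shift $y_i\mapsto qy_i$ multiplies by $t^n$. We have absorbed it in the subscript of $D^\flat$. The additive constant can be read off from the constant term in $y$.

\begin{theo}
Let $1\le m\le n+1$. For any partition $\mu=(\mu_1,\dots,\mu_{m-1})$ we have
\[\sum_{r\ge0}u^r g_r\,Q_\mu=\sum_\la\tau^{(|\bar\la|-|\mu|)/2}\,u^{\la_m}\,B^\flat_{\bar\la-\mu}\big(\tau^{-1/2}u;1/z(\la)\big)\,Q_\la,\]
summed over the partitions $\la=(\la_1,\dots,\la_m)$ with at most $n$ nonzero parts.
\end{theo}

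Up to a triangular change of the one-row basis, this is the decomposition found in another form by Masuda~\cite[Section 4.4]{Ma}. What matters for us is the symmetric shape~\eqref{S} of the coefficients. The Cauchy expansion used in the proof is that of Rains~\cite{R}.

\begin{proof}
Write $\Pi_m=\sum_\la Q_\la(x)F^{(m)}_\la(u)$. By~\eqref{kns}, the power series $F^{(m)}_\la$ is an eigenvector of $D^\flat_{1/z(0^m)}$, with eigenvalue $e(z(\la))-e_n+e_m$. Let $u^\beta$ be a minimal monomial of $F^{(m)}_\la$. By~\eqref{Dz} we have $e(z(\beta))-e_m=e(z(\la))-e_n$. Since $q,t,\al$ are independent, $\beta$ and $\la$ coincide up to trailing zeros. Thus $F^{(m)}_\la=0$ if $\la$ has more than $m$ parts. Otherwise
\[F^{(m)}_\la=u^\la f^\flat_m(y;1/z(\la)),\]
the leading coefficient being $1$ by~\eqref{tri}.

Let $c_{\la\mu}(u)$ be the coefficient of $Q_\la$ in $\Pi(u)Q_\mu$. The relation $\Pi_m=\Pi(u_m)\Pi_{m-1}$ gives $F^{(m)}_\la=\sum_\mu c_{\la\mu}(u_m)F^{(m-1)}_\mu$. On the other hand~\eqref{fbr}, with $\mu=\bar\la-\theta$, gives
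\[F^{(m)}_\la=\sum_{\mu\in\Z^{m-1}}\tau^{(|\bar\la|-|\mu|)/2}\,u_m^{\la_m}B^\flat_{\bar\la-\mu}(y_m;1/z(\la))\;\bar u^\mu f^\flat_{m-1}(\bar y;1/z(\mu)).\]
The series $\bar u^\mu f^\flat_{m-1}(\bar y;1/z(\mu))$ are unitriangular with respect to monomials. So for each power of $u_m$ we may identify their coefficients.
\end{proof}

\section{An inverse Pieri formula}

The following is our main result.

\begin{theo}
Let $1\le m\le n$. For any partition $\la=(\la_1,\dots,\la_m)$ we have
\[Q_\la=\sum_{r=0}^{\la_m}\ \sum_{\mu}C_{\mu,r}(\la)\;g_{\la_m-r}\,Q_\mu,\]
summed over the partitions $\mu=(\mu_1,\dots,\mu_{m-1})$ with $\|\mu-\bar\la\|\le r$. The coefficient $C_{\mu,r}(\la)$ is that of $w^r$ in
\[\tau^{(|\mu|-|\bar\la|-r)/2}\,(1-w^2)\sum_{\ep\in\{0,\pm1\}^{m-1}}
B^\sharp_{\mu-\ep-\bar\la}\big(w;z(\la)\big)\;E^\sharp_\ep\big(w;z(\mu-\ep)\big),\]
with $E$ and $B$ given by~\eqref{E} and~\eqref{B}.
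\end{theo}

By induction on $m$, the theorem expands any $Q_\la$ explicitly in products $g_{r_1}\cdots g_{r_m}$. The case $m=1$ of Theorems 2 and 3 converts the $g_r$ into the $Q_{(r)}$ and back.

For the proof, let $[\,\cdot\,]_1$ denote the constant term on $\mathcal L$, and
\[\Delta_m=\prod_{i=1}^m(1-y_i^2)\prod_{1\le i<j\le m}(1-y_iy_j)(1-y_j/y_i).\]

\begin{lem}
For $F,G\in\mathcal L$ we have $[\,(D^\flat_{1/z}F)\,\Delta_mG\,]_1=[\,F\,\Delta_m\,D^\sharp_zG\,]_1$.
\end{lem}
\begin{proof}
The adjoint of $\Gamma_i$ is $\Gamma_i^{-1}$. The function $\delta=\Delta_m/(y_1y_2^2\cdots y_m^m)$ is alternating under signed permutations, and
\[\frac{\Gamma_i^{-1}\delta}{\delta}=q\,\frac{1-y_i^2/q^2}{1-y_i^2}\prod_{j\ne i}q\,\frac{(1-y_iy_j/q)(1-y_i/qy_j)}{(1-y_iy_j)(1-y_i/y_j)}.\]
Since $a_l^\flat a_l^\sharp=\al^\flat\al^\sharp=q$, this yields $\Gamma_i^{-\sigma}(\delta A^\flat_{i,\sigma})=\delta A^\sharp_{i,-\sigma}$ for $\sigma=1$. The case $\sigma=-1$ follows by inverting $y_i$. Moreover $\al^\flat t^{i-1}z_i\,q^{-i}=z_i/(\al^\sharp\tau^{i-1})$. Hence the terms containing a shift agree on both sides.

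It remains to compare the terms without shift in $D^\flat$ and $D^\sharp$. Their difference is an invariant rational function, with at most simple poles along $y_i=y_j^{\pm1}$, $y_i^2=1$ and $y_i^2=q^{\pm1}$. Invariance excludes the first two kinds. Along $y_i=\pm q^{-1/2}$ only $A_{i,1}$ is singular, and the two residues coincide. Indeed $v(\pm q^{-1/2},y)$ and $\al^{-1}\prod_l(1\mp q^{-1/2}a_l)$ take the same values for $\flat$ and for $\sharp$. So the difference is a Laurent polynomial. It is bounded when any $y_i$ tends to $0$ or $\infty$, hence constant. Both terms have constant term zero in $\mathcal R$, so the difference vanishes.
\end{proof}

The next lemma is a version of the reproduction formula of~\cite[Section 6]{HNS}. We need it for all integer vectors, together with its normalization.

\begin{lem}
For $m\le n$ and $\mu\in\Z^m$, let $R_\mu=[\,\Pi_m\,\Delta_m\,u^{-\mu}f^\sharp_m(y;z(\mu))\,]_1$. Then $R_\mu=Q_\mu$ if $\mu$ is a partition, and $R_\mu=0$ otherwise.
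\end{lem}
\begin{proof}
By definition $R_\mu$ is a finite combination of products $g_{\nu_1}\cdots g_{\nu_m}$ with $y^{\mu-\nu}\in\mathcal R$, in which $\nu=\mu$ has coefficient $1$. By~\eqref{Dz}, $u^{-\mu}f^\sharp_m(y;z(\mu))$ is an eigenvector of $D^\sharp_{z(0^m)}$ with eigenvalue $e(z(\mu))$. Then~\eqref{kns} and Lemma 1 give
\[DR_\mu=\big(e(z(\mu))-e_m+e_n\big)R_\mu .\]
This number is the eigenvalue of $P_\la$ only if $\la$ is $\mu$ followed by zeros. Therefore $R_\mu$ vanishes if $\mu$ is not a partition. Otherwise it is a multiple of $Q_\mu$, and the factor is $1$ by~\eqref{tri}.
\end{proof}

\begin{proof}[Proof of Theorem 3]
We have $\Delta_m=\Delta_{m-1}(1-y_m^2)\prod_{i<m}(1-y_my_i)(1-y_m/y_i)$. We apply~\eqref{fbr}, and then~\eqref{fcol} in $m-1$ variables. Writing $\mu=\bar\la+\theta+\ep$, we obtain
\begin{multline*}
\Delta_m\,u^{-\la}f^\sharp_m(y;z(\la))=u_m^{-\la_m}(1-y_m^2)\sum_{\theta,\ep}\tau^{(|\mu|-|\bar\la|)/2}
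B^\sharp_\theta(y_m;z(\la))\,E^\sharp_\ep(y_m;z(\mu-\ep))\\
\times\Delta_{m-1}\,\bar u^{-\mu}f^\sharp_{m-1}(\bar y;z(\mu)).
\end{multline*}
We multiply by $\Pi(u_m)\Pi_{m-1}$ and take constant terms. The product $B^\sharp_\theta E^\sharp_\ep$ is divisible by $y_m^{\|\theta\|+\|\ep\|}$. So only finitely many terms contribute, and $C_{\mu,r}(\la)=0$ for $r<\|\mu-\bar\la\|$. Lemma 2, applied to both sides, gives the result.
\end{proof}

\noindent\textit{Example:} Take two rows in type $C$, with distinct parameters. The substitution $\sharp$ replaces $(t,T)$ by $(\tau,\tau T)$. In one variable we have
\[E_1=-w,\qquad E_0=1+w^2,\qquad E_{-1}=-w\,\frac{(1-z/T)(1-Tz/q)}{(1-z)(1-z/q)}.\]
Hence for $l=\la_1+\theta$, the coefficient of $g_{\la_2-r}Q_{(l)}$ in $Q_{(\la_1,\la_2)}$ is that of $w^r$ in
\[\tau^{(\theta-r)/2}(1-w^2)\Big((1+w^2)B^\sharp_\theta-wB^\sharp_{\theta-1}
-w\,\frac{(1-q^lt^n)(1-q^{l+1}t^{n-2}T^2)}{(1-q^lt^{n-1}T)(1-q^{l+1}t^{n-1}T)}\,B^\sharp_{\theta+1}\Big).\]
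For $T=t$ this expansion is the one of~\cite[Theorem 5]{L2}, since the products $g_kQ_{(l)}$ with $k\le l$ are linearly independent.

\section{The root system $C_n$}

In this section and the next we assume~\eqref{typeC} and $T=t$. We write
\[Q_{(r)}\,Q_\mu=\sum_\la c^\la_{r\mu}\,Q_\la .\]
For two partitions $\la,\mu$ with at most $n$ parts, and $1\le i\le n$, let
\[\rho_i=\max(\la_i,\mu_i),\qquad\nu_i=\min(\la_i,\mu_i),\qquad d_i=\nu_i-\rho_{i+1},\qquad d=\sum_id_i,\]
with $\rho_{n+1}=0$. At $t=q$ the coefficient $c^\la_{r\mu}$ becomes a tensor product multiplicity $N^\la_{r\mu}$ for $\mathrm{Sp}(2n)$. By Sundaram's rule~\cite{Su}, it counts the integer vectors $(j_1,\dots,j_n)$ such that
\[0\le j_i\le d_i,\qquad r=\|\la-\mu\|+2(j_1+\dots+j_n).\]
Thus $N^\la_{r\mu}=1$ exactly when all $d_i\ge0$, $r=\|\la-\mu\|+2j$ with $0\le j\le d$, and either $j=0$, or $j=d$, or a single $d_i$ is nonzero.

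Taking $m=n+1$ and $\la_{n+1}=0$, we introduce the products
\[c^0=\tau^{|\nu|-|\mu|}\,\frac{W^\flat_{\bar\la-\mu}(1/z(\la))}{\gamma^\flat_{\bar\la-\mu}(1/z(\la))},\qquad
\varphi_i(j)=\frac{(q^{\rho_1+\rho_{i+1}}t^{2n-i+1},\ q^{\rho_1-\nu_i}t^i)_j}{(q^{\rho_1+\rho_{i+1}+1}t^{2n-i},\ q^{\rho_1-\nu_i+1}t^{i-1})_j}.\]

\begin{theo}
We have $c^\la_{r\mu}=0$ if and only if $N^\la_{r\mu}=0$. If $N^\la_{r\mu}=1$, then $c^\la_{r\mu}$ is fully factorized. More precisely, with $r=\|\la-\mu\|+2j$,
\[c^\la_{r\mu}=\begin{cases}
c^0&\text{if }j=0,\\[1ex]
c^0\,\prod_{i=1}^n\varphi_i(d_i)&\text{if }j=d,\\[1ex]
c^0\,\varphi_i(j)\,\tau^j\,\dfrac{(t,q^{-d_i})_j}{(q,q^{1-d_i}/t)_j}&\text{if }d_i\text{ is the only nonzero }d_l.
\end{cases}\]
\end{theo}

Since $d_i\le\mu_i-\mu_{i+1}$, a rectangle $\mu=(s^k)$ has $d_i\le0$ for $i\ne k$. This gives the following result, whose case $k=2$ is the conjecture of~\cite[Section 5]{L2}.

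\begin{coro}
For all $r,s$ and every fundamental weight $\om_k$ of $C_n$, all coefficients in the decomposition of $P_{r\om_1}P_{s\om_k}$ are fully factorized.
\end{coro}

\section{Proof of Theorem 4}

Write $\Sigma(\eta)=S^\flat(\tau^{-1/2}u;\eta)$. For $T=t$ we have $(a_l^\flat)=(q^{1/2},-q^{1/2},1,-1)$ and $\al^\flat=1$. The series $\Sigma$ depends on $n$ only through its arguments. Theorem 2 with $m=n+1$ becomes
\begin{gather}
\sum_rc^\la_{r\mu}u^r=c^0\,u^{\|\la-\mu\|}\,\Sigma(\xi,\eta_1,\tilde\eta_1,\dots,\eta_n,\tilde\eta_n),\label{gen}\\
\xi=t^nq^{\rho_1},\qquad\eta_i=t^{n-i}q^{\rho_{i+1}},\qquad\tilde\eta_i=t^{i-n-1}q^{-\nu_i}.\notag
\end{gather}
Observe that
\[t\eta_i\tilde\eta_i=q^{-d_i},\qquad\varphi_i(j)=\frac{(t\xi\eta_i,\,t\xi\tilde\eta_i)_j}{(q\xi\eta_i,\,q\xi\tilde\eta_i)_j}.\]

\begin{lem}
The series $\Sigma$ has the following properties.
\begin{itemize}
\item[(i)] Two arguments such that $t\eta\tilde\eta=1$ may be deleted.
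\item[(ii)] We have $\displaystyle\Sigma(\xi,\eta,\tilde\eta)=\sum_{j\ge0}\frac{(t,\,t\xi\eta,\,t\xi\tilde\eta,\,t\eta\tilde\eta)_j}{(q,\,q\xi\eta,\,q\xi\tilde\eta,\,q\eta\tilde\eta)_j}\,(\tau u^2)^j$.
\item[(iii)] Let $d_1,\dots,d_\ell$ be positive integers with sum $d$, and assume $t\eta_i\tilde\eta_i=q^{-d_i}$. Then $\Sigma(\xi,\eta_1,\tilde\eta_1,\dots,\eta_\ell,\tilde\eta_\ell)$ is an even polynomial in $u$, with leading term
\[u^{2d}\prod_{i=1}^\ell\frac{(t\xi\eta_i,\,t\xi\tilde\eta_i)_{d_i}}{(q\xi\eta_i,\,q\xi\tilde\eta_i)_{d_i}}.\]
\end{itemize}
\end{lem}

\begin{proof}
(i) In~\eqref{S} the factor $(t\eta\tilde\eta)_{j+\tilde\jmath}$ forces the two indices to vanish. What remains of this pair is $(t\eta_b\eta,t\eta_b\tilde\eta)_{j_b}/(\eta_b/\eta,\eta_b/\tilde\eta)_{j_b}=1$, for each other $b$. The deletion does not change $L$.

(ii) We use~\cite[Theorem 3]{L2}. It states that for $n\ge2$ and $r\le s$,
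\[Q_{(r)}Q_{(s)}=\sum_{i+j\le r}\frac{(t)_i(t)_j}{(q)_i(q)_j}\,
\frac{(q^{s-r+i+1})_i}{(q^{s-r+i}t)_i}\,
\frac{(q^{s+r-2j}t^{2n})_j}{(q^{s+r-2j+1}t^{2n-1})_j}\,Q_{(s+i-j,\,r-i-j)}.\]
Take $\mu=(s)$ and $\la=(s+k,l)$, with $k,l\ge0$ and $s$ large. Then $Q_\la$ occurs for $i=k+j$ and $r=k+l+2j$. By (i), the arguments in~\eqref{gen} reduce to
\[(\xi,\eta,\tilde\eta)=(t^nq^{s+k},\,t^{n-1}q^l,\,t^{-n}q^{-s}).\]
The factor $(q^{s-r+i+1})_i/(q^{s-r+i}t)_i$ equals $\tau^i(q^{l-s-k})_i/(q^{l-s-k+1}/t)_i$. Dividing the coefficient for $j$ by the one for $j=0$, we get the $j$-th term of (ii). So (ii) holds at these points, up to any prescribed order in $u$. The coefficients of both sides are rational functions and these points are Zariski dense, which proves (ii).

(iii) Take $\la=\mu$ having $d_i$ columns of height $l_i$, with $1\le l_1<\dots<l_\ell\le n$. Then $c^0=1$ and $\la_1=d$. By (i), the series~\eqref{gen} is the one under study, at
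\[\xi=t^nq^d,\qquad\eta_i=t^{n-l_i}q^{d_{i+1}+\dots+d_\ell}.\]
These points are Zariski dense when $n$ and the $l_i$ vary. So it is enough to treat $\sum_rc^\la_{r\la}u^r$.

Let $\mathcal N_\la$ be the squared norm of $P_\la$ for Macdonald's scalar product, normalized by $\mathcal N_0=1$. Multiplication by $P_\la$ is self-adjoint, so that
\[c^\la_{r\la}=\frac{(t)_r}{(q)_r}\,\frac{\mathcal N_{(r)}}{\mathcal N_\la}\times\big(\text{coefficient of }P_{(r)}\text{ in }P_\la^2\big).\]
This is zero for $r>2d$. It is also zero for odd $r$, since $P_\sigma(-x)=(-1)^{|\sigma|}P_\sigma(x)$.

Let $\sigma^-=(\sigma_2,\dots,\sigma_n)$. By the lowest term of~\eqref{fbr}, the coefficient of $x_1^{\sigma_1}$ in $P_\sigma$ is the polynomial $P_{\sigma^-}$ of type $C_{n-1}$. Extracting $x_1^{2d}$ from $P_\la^2$, we see that the coefficient of $P_{(2d)}$ in $P_\la^2$ is that of $P_0$ in $P_{\la^-}^2$. It is therefore the norm $\mathcal N_{\la^-}$ for $C_{n-1}$.

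Put $\psi(X)=(tX)_\infty/(qX)_\infty$ and $z_i=t^{n-i+1}q^{\la_i}$. By Macdonald's norm formula~\cite{C,M2}, $\mathcal N_\la$ is proportional to the product of $\psi(X/t)/\psi(X)$, where $X$ runs over the $z_i$ and the $z_iz_j^{\pm1}$ with $i<j$. Let $\Theta_\la$ be the part of this product which involves $z_1$. Then $\mathcal N_\la/\mathcal N_{\la^-}=\Theta_\la/\Theta_0$ and $\mathcal N_{(2d)}=\Theta_{(2d)}/\Theta_0$. The product $\Theta_{(2d)}$ telescopes to $\psi(q^{2d})/\psi(z_1^2/t)$. Since $(tX)_k/(qX)_k=\psi(X)/\psi(q^kX)$, we obtain
\[c^\la_{2d,\la}=\frac{\psi(1)}{\psi(z_1^2/t)\,\Theta_\la}
=\prod_{i=1}^n\frac{\psi(z_1z_{i+1})\,\psi(z_1/z_i)}{\psi(z_1z_i/t)\,\psi(z_1/tz_{i+1})},\]
with $z_{n+1}=1$. As $z_i/tz_{i+1}=q^{\la_i-\la_{i+1}}$, the $i$-th factor is $\varphi_i(\la_i-\la_{i+1})$. This is the announced leading coefficient.
\end{proof}

\begin{proof}[Proof of Theorem 4]
If $N^\la_{r\mu}\ne0$, then $c^\la_{r\mu}\ne0$ by specialization at $t=q$.

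Suppose that some $d_i<0$, so that $i<n$. We show that $c^0=0$. In $W^\flat$ and $\gamma^\flat$, only three kinds of factors are free of $t$, besides the nonzero factors $(q)_{k_l}$ and possibly some numerators of $W^\flat$ discussed below. The kinds occurring in $\gamma^\flat$ are
\[\frac{(q)_{\mu_l-\mu_{l+1}}}{(q)_{\la_l-\la_{l+1}}}\quad(l<n)\qquad\text{and}\qquad\frac1{(q^{-\la_n})_{\la_n-\mu_n}},\]
which are finite and nonzero. The third kind comes from the last product in $W^\flat$, and lies in its numerator. If $\la_i<\mu_{i+1}$, this numerator contains $(q^{1+\la_i-\mu_{i+1}})_{\mu_i-\la_i}$. If $\mu_i<\la_{i+1}$, it contains $(q^{1+\mu_i-\la_{i+1}})_{\la_{i+1}-\mu_{i+1}}$. Either factor is zero, while no denominator of $W^\flat$ vanishes. Hence $c^0=0$, and $c^\la_{r\mu}=0$ for all $r$.

Suppose now that all $d_i\ge0$. By Lemma 3(i) we delete from~\eqref{gen} the pairs with $d_i=0$. Then Lemma 3(iii) shows that $c^\la_{r\mu}=0$ unless $r=\|\la-\mu\|+2j$ with $0\le j\le d$, that is, unless $N^\la_{r\mu}\ne0$. It also gives the case $j=d$. The case $j=0$ is the constant term of $\Sigma$, and the last case is Lemma 3(ii).
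\end{proof}

\section{Proof of Theorem 1}

We return to generic parameters. The computation below specializes van Diejen's coefficients at geometric progressions, as is done in~\cite{Ma}.

\smallskip\noindent\textit{(i) Reduction to polynomials.} The coefficient of $y_m^r$ in $f_m$ belongs to $y_{m-1}^{-r}\mathcal R$, where $\mathcal R$ is taken in the variables $\bar y$. The series $\bar y^{-\theta}f_{m-1}(\bar y;\bar zq^\theta)$ are unitriangular. So there is a unique expansion of the form~\eqref{fbr}. Each of its coefficients is a polynomial in finitely many coefficients of $f_m$ and $f_{m-1}$. It is therefore rational in $z$, and regular as stated. The same holds for~\eqref{fcol}.

It suffices to identify these rational functions on a Zariski dense set. We use the spectral points of the $\ka$ for which $\ka_1$ and all $\ka_{i+1}-\ka_i$ are large. There~\eqref{fcol} reduces to~\eqref{col}.

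For~\eqref{fbr}, fix $\theta$ and an order in $w$, and take $\nu=\bar\ka+\theta$ in~\eqref{br}. Write $J=\ze^\ep$ and $K=\ze_\ep$. As $\|\ep\|=\|\theta\|$, we have to prove, up to the given order,
\begin{equation}\label{three}
V_+^\circ(J,K)=W_\theta(z),\qquad U^\circ(w;K)=S(w;\eta),\qquad\pi^\circ_\ep(\ze)=\gamma_\theta(z),
\end{equation}
where $\eta$ is the argument of $S$ in~\eqref{B}.

\smallskip\noindent\textit{(ii) Strings.} We write $[x,x')$ for the string $\{x,qx,\dots,x'/q\}$. Put $z_i^+=z_iq^{\max(\theta_i,0)}$ and $z_i^-=z_iq^{\min(\theta_i,0)}$ for $1\le i<m$, together with $z_0^+=\al/t$ and $z_m^-=z_m$.

We have $\ep_j=1$ for $\ka_i<j\le\nu_i$, and then $\nu_j^*=i-1$. We have $\ep_j=-1$ for $\nu_i<j\le\ka_i$, and then $\nu^*_j=i$. Otherwise $\ep_j=0$. Consequently
\[J=\bigcup_{i=1}^{m-1}\tau^{1/2}[s_i,q^{k_i}s_i),\qquad K=\bigcup_{i=1}^m\tau^{1/2}[tz_{i-1}^+,z_i^-).\]
The set $K$ has $N=\ka_m-|k|$ elements, and $L=aq^N$.

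Observe that $\{z_i^+,1/z_i^-\}=\{q^{k_i}s_i,1/s_i\}$, and put $\eta_0=\al/t$. Then $K\cup K^{-1}$ consists of $2m$ strings. Their first terms are the $(qt)^{1/2}\eta_b$ and their last terms are the $(qt)^{-1/2}/\eta_b$, for $0\le b\le2m-1$. By telescoping,
\begin{equation}\label{tel}
\prod_{\ze\in K}v^\circ(x,\ze)=q^{-N}\prod_{b\ge0}\frac{1-\tau^{1/2}x/\eta_b}{1-(qt)^{1/2}x\eta_b}
=q^N\prod_{b\ge0}\frac{1-\tau^{-1/2}\eta_b/x}{1-(qt)^{-1/2}/x\eta_b}.
\end{equation}
We shall also use the elementary identities
\begin{equation}\label{pair}
\prod_{\substack{0\le r<j\\0\le r'<j'}}\frac{1-Yq^{r+r'}}{1-Yq^{r+r'+1}}=\frac{(Y)_j(Y)_{j'}}{(Y)_{j+j'}},\qquad
\prod_{0\le r<r'<j}\frac{1-Yq^{r+r'}}{1-Yq^{r+r'+1}}=\frac{(Y)_j}{(Y;q^2)_j},
\end{equation}
and the values $\al_1^\circ=\tau^{1/2}\al$, $\al_l^\circ=\tau^{-1/2}\al_l$ for $l\ge2$.

\smallskip\noindent\textit{(iii) The product $W_\theta$.} Write the elements of $J$ as $x=\tau^{1/2}X$. The first form of~\eqref{tel} gives
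\begin{align*}
\om^\circ(x)\prod_{\ze\in K}v^\circ(x,\ze)&=\frac{(1-qX/\al)\prod_{l\ge2}(1-\al_lX)}{aq^N(1-qX^2/t)(1-qX^2)}\prod_{b\ge1}\frac{1-qX/t\eta_b}{1-qX\eta_b},\\
p^\circ_+(xx')&=\frac{(1-q^2XX'/t)(1-q^2XX')}{q(1-qXX'/t)(1-qXX')}.
\end{align*}
We multiply over $X\in[s_i,q^{k_i}s_i)$. The factor with $\eta_b=1/z_m$ gives $(qs_iz_m/t)_{k_i}/(qs_i/z_m)_{k_i}$. The two factors with $\eta_b=1/s_r$ and $\eta_b=q^{k_r}s_r$ give
\[\frac{(q^{1-k_r}s_i/ts_r)_{k_i}}{(qs_i/s_r)_{k_i}}\cdot\frac{(qs_is_r/t)_{k_i}}{(q^{1+k_r}s_is_r)_{k_i}}.\]
We combine the second quotient with the factors $qp_+^\circ$, by~\eqref{pair} with $Y=qs_is_r/t$ and $Y=qs_is_r$. Two different strings $r<i$ leave $(qs_is_r/t)_{k_i+k_r}/(qs_is_r)_{k_i+k_r}$. A single string, together with the denominators $(1-qX^2/t)(1-qX^2)$, leaves $1/(qs_i^2)_{2k_i}$. The remaining monomial is $(aq^N)^{-|k|}q^{-\binom{|k|}2}$. Since $q^N=z_mq^{-|k|}/\al t^{m-1}$, it is the prefactor of $W_\theta$. This proves the first relation in~\eqref{three}.

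\smallskip\noindent\textit{(iv) The series $S$.} Consider the term $\sigma$ of $U^\circ(w;K)$. Suppose that $x\in K^\sigma$, and that $qx$ lies in $K\cup K^{-1}$ but not in $K^\sigma$. If $1/qx\in K^\sigma$, the term contains $p_-^\circ(1/q)=0$. If not, it contains $v^\circ(x,qx)=0$. So in a nonzero term, $K^\sigma$ is a union of final segments of the $2m$ strings. Its elements are
\[x=(qt)^{-1/2}/X,\qquad X\in\bigcup_b[\eta_b,q^{j_b}\eta_b).\]
Moreover $j_0=0$, because $\om^\circ(x)$ vanishes at $X=\eta_0$. As the strings are long, every $j$ with $|j|$ below the given order occurs.

The set $K_\sigma$ is again a union of strings, with $\eta_b$ replaced by $q^{j_b}\eta_b$ and $N$ by $N-|j|$. The second form of~\eqref{tel} gives
\begin{align*}
\om^\circ(x)\prod_{\ze\in K_\sigma}v^\circ(x,\ze)&=Lq^{-|j|}\,\frac{(1-\al X)\prod_{l\ge2}(1-qX/\al_l)}{(1-qtX^2)(1-qX^2)}\prod_{c\ge1}\frac{1-tq^{j_c}X\eta_c}{1-q^{-j_c}X/\eta_c},\\
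p_-^\circ(xx')&=\frac{(1-tXX')(1-q^2XX')}{(1-qtXX')(1-qXX')}.
\end{align*}
We multiply over $X$, and apply~\eqref{pair} with $Y=t\eta_b\eta_c$ and $Y=q\eta_b\eta_c$. For $b<c$, the factors $p_-^\circ$ and the numerators $(tq^{j_c}\eta_b\eta_c)_{j_b}(tq^{j_b}\eta_b\eta_c)_{j_c}$ combine into
\[\frac{(t\eta_b\eta_c,\,q\eta_b\eta_c)_{j_b+j_c}}{(q\eta_b\eta_c)_{j_b}(q\eta_b\eta_c)_{j_c}}.\]
For $b=c$, together with the denominators $(1-qtX^2)(1-qX^2)$, they combine into $1/(q\eta_b^2)_{j_b}$. Finally
\[\prod_{r=0}^{N-|j|-1}(1-aq^rw)(1-w/aq^r)=\frac{(aw,\,q^{1+|j|}w/L)_\infty}{(qw/a,\,Lq^{-|j|}w)_\infty}.\]
We obtain exactly the term $j$ of~\eqref{S}.

\smallskip\noindent\textit{(v) The product $\gamma_\theta$.} Since $M=\ka_m$, we have $\ka^*=(\bar\ka)^*$. So $\pi_\ep^\circ(\ze)$ is the value of $P^\circ_{(\bar\ka)^*}/P^\circ_{\nu^*}$ at a fixed point. As a function of $\theta$ and $z$, it therefore satisfies
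\[\gamma_{\theta+\theta'}(z)=\gamma_\theta(z)\,\gamma_{\theta'}(\bar zq^\theta,z_m).\]
The product $\gamma_\theta$ satisfies the same relation. Hence we may assume that $\theta$ is the $i$-th unit vector.

Then $\ep$ is the $j$-th unit vector, where $j=\ka_i+1$. We have $\ze_j=\tau^{1/2}z_i$, and
\[\pi^\circ_\ep(\ze)=q^{1-j}\om^\circ(\ze_j)\prod_{l\ne j}\frac{1-q\ze_j\ze_l}{1-\ze_j\ze_l}\ \prod_{l<j}\frac{1-q\ze_j/\ze_l}{1-\ze_j/\ze_l}\ \prod_{l>j}\frac{1-\ze_l/t\ze_j}{1-q\ze_l/t\ze_j}.\]
The $\ze_l$ with $l\ne j$ fill the strings of $K$. The three products telescope respectively to
\begin{gather*}
\frac{\prod_{r\le m}(1-qz_iz_r/t)}{(1-q\al z_i/t)(1-q^2z_i^2)\prod_{r<m,\,r\ne i}(1-qz_iz_r)},\\
\frac{1-qz_i/\al}{1-q}\prod_{r<i}\frac{1-qz_i/tz_r}{1-qz_i/z_r},\qquad
\frac{1-q}{1-z_m/tz_i}\prod_{i<r<m}\frac{1-z_r/z_i}{1-z_r/tz_i}.
\end{gather*}
Multiplying them by
\[q^{1-j}\om^\circ(\ze_j)=\frac{\al t^{i-1}}{az_i}\,\frac{(1-q\al z_i/t)\prod_{l\ge2}(1-\al_lz_i)}{(1-qz_i^2/t)(1-qz_i^2)},\]
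we find $\gamma_\theta(z)$. This completes the proof of~\eqref{three} and of Theorem 1.\hfill$\square$

\end{document}
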